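\documentclass[11pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\sx}{\slashed{x}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gd}{\mathrm{gd}\,}

\begin{document}

\begin{center}
{\large\bf The Critical Coupling and $C_J$ of the $O(N)$ Invariant
Fermionic CFT at Second Subleading Order in $1/N$ for $2<d<4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cancellation of shadow singularities in the $O(N)$ invariant fermionic
CFT in $2<d<4$ is written as an exact relation between the critical coupling
$G_*$ and the slope of a Bethe--Salpeter kernel. From it we obtain $G_*^2$
through order $1/N^3$, one order beyond what was known, with a closed form in
$d=3$. The same kernel gives the $1/N^2$ correction to the current
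normalisation $C_J$ in closed form for all $d$. As checks we recover the
$1/N^2$ anomalous dimension of the fermion and a recent four-loop result for
$C_J$ in $d=4-\epsilon$.
\end{abstract}

\subsection*{Introduction}

Petkou \cite{P} showed that the critical coupling $G_*$ of the $O(N)$
invariant fermionic CFT, the critical Gross--Neveu model, is fixed at leading
order in $1/N$ by requiring a shadow singularity to cancel in the fermion
four-point function. From this value he recovered the $1/N$ anomalous
dimension of the fermion. The dimension of the fermion is known to order
$1/N^3$ and that of the lowest scalar to order $1/N^2$ \cite{Gracey,VDKS},
but much less is known about couplings. For $G_*$ only the first correction
is available \cite{GRS}, see also \cite{MS,GS}. The same is true of $C_J$
\cite{Diab}. Its $1/N^2$ term is known in the bosonic vector model
\cite{AHL}, while in the fermionic model only three terms of its expansion
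in $\epsilon=4-d$ have been found \cite{PS}.

In this letter we calculate the second correction to both quantities. The
results for $2<d<4$ are (\ref{CJ2}) and (\ref{G}) below. For $N$
two-component Majorana fermions in $d=3$ they read
\begin{align}
G_*^2&=\frac{8}{\pi^2N}\Bigl[1-\frac{32}{3\pi^2N}+\frac{16\,c}{9\pi^4N^2}
+O(N^{-3})\Bigr],\label{G3}\\
c&=\frac{1562}{3}-\frac{313\pi^2}{6}-\frac{9\pi^4}{8}-189\zeta(3)
+18\pi^2\ln2+3\pi^2\beta(2)+72\beta(4),\nonumber\\
\frac{C_J}{C_J^{\rm free}}&=1-\frac{64}{9\pi^2N}
+\frac{64(9\pi^2-164)}{81\pi^4N^2}+O(N^{-3}),\label{CJ3}
\end{align}
with $\beta(s)=\sum_{j\ge0}(-1)^j(2j+1)^{-s}$. The new coefficients of
$1/N^2$ are approximately $-2.00$ and $-0.610$.

We work order by order in $1/N$ and assume, as in \cite{P}, the conformally
invariant skeleton expansion \cite{old,CMS}. Reading OPE coefficients from
the slope of a kernel eigenvalue goes back to the old conformal bootstrap
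\cite{old} and is familiar from the SYK model \cite{SYK}. Our contribution is
the evaluation of the required slopes at order $1/N^2$.

\subsection*{OPE's and Consistency Relations at Zero Momentum}

We pair the Majorana fields into $N/2$ Dirac fields. Graphs depend on $N$
only through the factor $n=\frac12N\,\Tr{\bf1}$ of a closed loop, so nothing
is lost. Set $\mu=d/2$ and $\nu=\mu-1$. The dimensions of $\psi$ and of the
low-lying singlet scalar $O$ are written as
\begin{equation}
\eta=\mu-\tfrac12+\gamma,\qquad \eta_o=1-2\theta,\qquad
\delta_*\equiv\theta-\gamma ,
\end{equation}
where $\gamma,\theta=O(1/n)$. We normalise the fermion propagator to
$-i\slashed{p}\,(p^2)^{\gamma-1}$, that is
\begin{equation}
S(x)=\frac{\cA\,\sx}{(x^2)^{\mu+\gamma}},\qquad
\cA=A\,\frac{4^\gamma\,\Gamma(\mu+\gamma)}{\Gamma(\mu)\Gamma(1-\gamma)},\qquad
A=\frac{\Gamma(\mu)}{2\pi^\mu}.
\end{equation}
With $O$ unit normalised, the coupling of \cite{P} is defined by
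\begin{equation}
\la\psi(x_1)\bpsi(x_2)O(x_3)\ra=\cA\,G_*T_{\eta_o},\qquad
T_\Delta=\frac{\sx_{13}\sx_{23}}
{(x_{12}^2)^{\eta-\Delta/2}(x_{13}^2x_{23}^2)^{(\Delta+1)/2}} .\label{three}
\end{equation}
We shall use the DEPP formula \cite{DEPP}, valid for $a_1+a_2+a_3=d+1$,
\begin{multline}
\int\frac{d^dx_0\;\sx_{10}\sx_{02}}{x_{10}^{2a_1}x_{20}^{2a_2}x_{30}^{2a_3}}
=\pi^\mu\frac{\Gamma(\mu-a_1+1)\Gamma(\mu-a_2+1)\Gamma(\mu-a_3)}
{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)}\\
\times\frac{\sx_{13}\sx_{32}}
{(x_{12}^2)^{\mu-a_3}(x_{13}^2)^{\mu-a_2+1}(x_{23}^2)^{\mu-a_1+1}} .\label{depp}
\end{multline}
For $\Delta>\mu$ it gives
$\int d^dx_3\,T_\Delta=\sigma(\Delta)(x_{12}^2)^{\mu-\Delta/2-\eta}$, where
\begin{equation}
\sigma(\Delta)=\pi^\mu\,\frac{\Gamma^2(\mu+\frac12-\frac12\Delta)\,
\Gamma(\Delta-\mu)}{\Gamma^2(\frac12\Delta+\frac12)\,\Gamma(d-\Delta)} .
\end{equation}

Consider $\la\psi(X+x)\bpsi(X)\psi(y)\bpsi(0)\ra$ in the channel
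$x\to0$. The graph with one $O$ exchanged in this channel contains the block
of $O$. It also contains the block of a shadow field of dimension $d-\eta_o$,
with coefficient $G_*^2\,\sigma(\eta_o)/\sigma(d-\eta_o)$ \cite{P}.
Integrated over $X$, the shadow block behaves for small $x$ as
\begin{equation}
\cA^2G_*^2\,\sigma(\eta_o)\,(x^2)^{\delta_*}(y^2)^{\eta_o/2-\eta}\;
{\bf1}\otimes{\bf1}.\label{shadow}
\end{equation}
The critical theory has no such field, so the other graphs must cancel this
term. In \cite{P} these graphs were taken at lowest order. Here we keep all
of them.

Remove the identity contribution and the $O$ exchange graph, and let $F(x,y)$
be the integral of the remainder over $X$. It obeys the Bethe--Salpeter
equation
\begin{equation}
{\cal M}F=-\delta^d(x+y),\qquad {\cal M}f=S^{-1}*f*S^{-1}-Kf .\label{BS}
\end{equation}
Here ${\cal M}$ acts on $x$ and on the indices of the first pair of fermions.
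The kernel $K$ is the sum of the skeleton graphs that cannot be divided in
this channel by cutting two fermion lines or one $O$ line. We need two
sectors, each closed under ${\cal M}$:
\begin{equation}
\begin{aligned}
&\text{singlet scalar:}&& f=(x^2)^\delta\,{\bf1},\\
&\text{adjoint vector:}&& f=(x^2)^\delta e_{1,2},\qquad
e_1=\slashed{z},\quad e_2=(z\cdot x)\,\sx/x^2,
\end{aligned}
\end{equation}
with $z$ a fixed vector. By scale invariance ${\cal M}$ replaces
$(x^2)^\delta$ by $(x^2)^{\delta-1+2\gamma}$ and multiplies by a number
$M_s(\delta)$ or a $2\times2$ matrix $M_v(\delta)$.

The radial part of the source in (\ref{BS}) is
$2A|y|^{-d}\int\frac{d\delta}{2\pi i}(x^2/y^2)^{\delta-1+2\gamma}$, so $F$ is
a Mellin integral of $M^{-1}$. The contour separates the zero of $\det M$
near $\delta=0$ from its shadow near $\delta=-\nu$. For small $x$ we close it
to the right. In the scalar sector the projection on the singlet supplies a
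factor $1/n$, and the first zero contributes
$2A(x^2)^\delta(y^2)^{1-\mu-2\gamma-\delta}/(nM_s'(\delta))$. Cancellation of
(\ref{shadow}) therefore requires
\begin{equation}
M_s(\delta_*)=0,\qquad
G_*^2=-\frac{2A}{n\,\cA^2\,\sigma(\eta_o)\,M_s'(\delta_*)} .\label{consS}
\end{equation}

In the vector sector the first zero belongs to the conserved current and lies
at $\delta=-\gamma$. Up to a constant depending only on $d$, conformal
invariance and the Ward identity give
\begin{multline}
\la\psi(x_1)\bpsi(x_2)\,z\!\cdot\!J(x_3)\ra=\frac{\cA}{1+r}\,
\frac{1}{(x_{12}^2)^{\gamma}(x_{13}^2x_{23}^2)^{\nu}}\\
\times\Bigl[\frac{\sx_{13}\slashed{z}\sx_{32}}{x_{13}^2x_{23}^2}
+r\,\frac{\sx_{12}}{x_{12}^2}\,z\!\cdot\!
\Bigl(\frac{x_{13}}{x_{13}^2}-\frac{x_{23}}{x_{23}^2}\Bigr)\Bigr].\label{ppJ}
\end{multline}
The factor $1+r$ is the flux of the bracket through a small sphere around
$x_1$, and the ratio $r$ is dynamical. Sending $x_3\to\infty$ shows that $J$
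enters the OPE with a coefficient proportional to
$\cA(x^2)^{-\gamma}(e_1+re_2)/((1+r)C_J)$.

By the Ward identity, the convergent integral of (\ref{ppJ}) over $x_3$ is
proportional to $(z\cdot x_{12})S(x_{12})$, which has the structure $e_2$.
Since $e_1$ and $e_2$ have equal overlaps with $e_2$ on the unit sphere,
pairing with $e_2$ is the row vector $(1,1)$. Comparing the OPE with the
residue of $M_v^{-1}$, we find
\begin{gather}
(1,1)\,M_v(-\gamma)=0,\qquad M_v(-\gamma)\binom1r=0,\label{consV}\\
\frac{C_J}{C_J^{\rm free}}=-\frac{\cA^2}{4\mu A^2(1+r)}\,
(1,1)\,M_v'(-\gamma)\binom1r .\label{consJ}
\end{gather}
The constant in (\ref{consJ}) is fixed by the free theory, to which we now
turn.

\subsection*{The Free Theory}

Let $Y_\ell$ be a spherical harmonic and put $X=\frac12(\ell-\lambda)$,
$Z=\mu+\frac12(\ell+\lambda)$. Fourier transformation gives
\begin{equation}
(-\partial^2/4)^{-s}\,|x|^\lambda Y_\ell=
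\frac{\Gamma(X-s)\Gamma(Z)}{\Gamma(X)\Gamma(Z+s)}\,|x|^{\lambda+2s}Y_\ell .
\label{riesz}
\end{equation}
Convolution with $(x^2)^{s-\mu}$ is $\pi^\mu\Gamma(s)/\Gamma(\mu-s)$ times
this operator.

We keep $\gamma$ arbitrary for later use. The first term of ${\cal M}$ is
$(-\partial^2)^{-2\gamma}(\slashed{\partial}f\overleftarrow{\slashed{\partial}})$.
Write
\begin{equation}
M=4\rho\,m,\qquad
\rho(\delta)=4^{-2\gamma}\frac{\Gamma(\delta+\nu)\Gamma(1-\delta-2\gamma)}
{\Gamma(\delta+\nu+2\gamma)\Gamma(1-\delta)},\qquad
\kappa=\frac{2\gamma}{\delta+\nu+2\gamma}.
\end{equation}
We differentiate and then apply (\ref{riesz}) to $e_1$, which has $\ell=0$,
and to $e_2-e_1/d$, which has $\ell=2$. For $K=0$ this gives
\begin{equation}
m_s^0=\delta(\delta+\nu),\qquad
m_v^0=\begin{pmatrix}\delta(1-\nu-\delta-\kappa)&(\delta+\nu)(1-\frac12\kappa)\\
-2\delta(1-\delta-\mu\kappa)&-(\delta+\nu)(1-\delta-\mu\kappa)\end{pmatrix}.
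\label{m0}
\end{equation}
In the free theory $\gamma=r=0$ and $(1,1)M_v'(0)\binom10=-4\mu$, as was used
in (\ref{consJ}). Inserting $M_s'(0)=4\nu$ in (\ref{consS}) gives the leading
result of \cite{P},
\begin{equation}
G_*^2\simeq\frac{G_0^2}{n},\qquad
G_0^2=\frac{\Gamma(2\mu-1)}{\Gamma^3(\mu)\Gamma(2-\mu)}\equiv
\frac{\mu\gamma_1}{\nu^2}.\label{G0}
\end{equation}
Thus the second correction to $G_*^2$ and to $C_J$ requires $K$ only through
order $1/n^2$.

\subsection*{The Non-Trivial Theory}

Each $O$ line costs $1/n$ and each closed loop gives $n$. A fermion loop with
three $O$ legs vanishes, also in $d=3$, where its three vectors are linearly
dependent. A loop with four legs and no insertion of $f$, attached directly to
the fermion lines, first occurs at order $1/n^3$. Annihilation through two
$O$ lines does not couple to $f\propto{\bf1}$, by the discrete chiral
symmetry (parity in $d=3$). Three contributions remain:
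\begin{itemize}
\item $K_1$, the exchange of one $O$ between the two fermion lines;
\item $K_2$, the crossed exchange of two $O$'s;
\item $K_3$, annihilation into three $O$'s, in the singlet sector only.
\end{itemize}
With $\Psi=\Gamma'/\Gamma$ we abbreviate
\begin{equation}
\begin{aligned}
B_1&=\Psi(2\mu-1)-\Psi(1)+\Psi(2-\mu)-\Psi(\mu),\qquad
\Theta=\Psi'(\mu)-\Psi'(1),\\
B_2&=\Psi'(2\mu-1)+\Psi'(1)-\Psi'(2-\mu)-\Psi'(\mu).
\end{aligned}
\end{equation}

We start with $K_1$. Amputating the fermion legs of (\ref{three}), with $O$
now at $x_2$ and the fermions at $x_1,x_3$, gives the conformal structure
\begin{equation}
g\,D(x_{13})\,\frac{\sx_{12}\sx_{32}}{(x_{12}^2x_{23}^2)^{1-\theta}},\qquad
g=-\cA\,G_*\,\pi^\mu\,4^{1-\delta_*-2\gamma}\,
\frac{\Gamma(1-\delta_*-2\gamma)}{\Gamma(\nu+\delta_*+2\gamma)} .\label{vertex}
\end{equation}
Here $D$ is the kernel of $(-\partial^2)^{\delta_*}$. The value of $g$
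follows by sending $O$ to infinity and using (\ref{m0}) at
$\delta=\frac12\eta_o-\eta$.

The kernel $K_1$ consists of two such vertices joined by the inverse $O$
propagator. At $\delta_*=0$ a vertex is local. To first order in $\delta_*$,
at fixed $\eta_o$, we may therefore correct one vertex at a time and add the
two corrections. With the right vertex local,
\begin{equation}
K_1f=g^2\,\frac{\sx}{(x^2)^{1-\theta}}\,(-\partial^2)^{\delta_*}
\Bigl[\frac{\sx}{(x^2)^{1-\theta}}\,f\Bigr].
\end{equation}
Now $\sx$, $\sx e_1$ and $\sx e_2=z\cdot x$ are all harmonics with $\ell=1$.
By (\ref{riesz}), $K_1$ acts in both sectors as one and the same number,
\begin{equation}
4\rho\,k(\delta)\equiv g^2\bigl[1+2\delta_*\bigl(\ln4+\Psi(\mu+\delta)
+\Psi(1-\delta)\bigr)+O(n^{-2})\bigr].
\end{equation}
For $\delta=O(1/n)$, and up to terms of order $1/n^3$, this gives
\begin{equation}
k=\nu^2G_*^2\Bigl(1+\frac{2\theta}{\nu}\Bigr),\qquad
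k'=2k\Bigl(\theta\,\Theta+\frac{\gamma}{\nu^2}\Bigr).\label{k}
\end{equation}

In $K_2$ and $K_3$ we may use free fermion lines, local vertices and the $O$
line $g^2/x^2=4k/x^2$. These graphs are evaluated in the Appendix. With
$h=k^2/\nu^2$, the operator $K_2/4$ maps $e_1$ to $h(2e_2-e_1)$ at
$\delta=0$. To first order in $\delta$ the sum of these two components is
$h(1+j_v\delta)$, and the scalar eigenvalue is $h(1+j_s\delta)$, where
\begin{equation}
j_v=\nu\Theta,\qquad
j_s=\frac{\nu^3Y}{2}-\frac{\nu\Theta}{2}-\frac{5}{2\nu}.\label{j}
\end{equation}
The constant $Y$ is the convergent two-loop integral (\ref{Y}). The action of
$K_2$ on $e_2$ is not needed, because $r=O(1/n)$. Finally
$K_3/4=-\gamma^2t(\delta)$, with $t$ given by (\ref{t}).

We now solve the vector sector. The first column of the first relation in
(\ref{consV}) gives
\begin{equation}
k=\frac{\gamma(\mu-\gamma)(\nu-\gamma)}{\nu+\gamma}-h
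=\mu\gamma-\frac{(2\mu-1)^2}{\nu^2}\gamma^2+O(\gamma^3).\label{kg}
\end{equation}
The lower row of the second relation is
$(1+\gamma-\mu\kappa)(2\gamma-r(\nu-\gamma))=kr+2h$. It fixes the remaining
coupling in (\ref{ppJ}),
\begin{equation}
r=\frac{2\gamma}{\nu}-\frac{2(2\mu^2-2\mu+1)}{\nu^3}\gamma^2+O(\gamma^3).
\end{equation}
The scalar equation $m_s(\delta_*)=0$ gives
$\theta=(2\mu-1)\gamma/\nu$ at leading order, which is enough for $k'$. Then,
through order $\gamma^2$,
\begin{align}
(1,1)\,m_v'\binom1r&=-\mu+\frac{2(2\mu-1)}{\nu}\gamma
-\gamma^2\Bigl[\frac2\nu+\frac{4\mu^2}{\nu^2}
+\frac{2\mu(2\mu-1)}{\nu}\Theta+\frac{\mu^2j_v}{\nu^2}\Bigr],\nonumber\\
\frac{\cA^2\rho(-\gamma)}{A^2(1+r)}&=1+\gamma^2\Bigl[\Theta
+\frac{2\mu(2\mu-1)}{\nu^3}\Bigr].
\end{align}
Hence (\ref{consJ}) becomes
\begin{equation}
\frac{C_J}{C_J^{\rm free}}=1-\frac{2(2\mu-1)}{\mu\nu}\gamma
+\frac{2\mu-1}{\nu}\Bigl[3\Theta+\frac{2(2\mu^2-1)}{\mu\nu^2}\Bigr]\gamma^2
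+O(\gamma^3).\label{CJ}
\end{equation}

In the scalar sector
\begin{equation}
m_s=\delta(\delta+\nu)-k(\delta)-h(1+j_s\delta)+\gamma^2t(\delta).
\end{equation}
Using (\ref{kg}), its zero gives
\begin{equation}
\theta=\frac{2\mu-1}{\nu}\gamma-\frac{\gamma^2}{\nu}
\Bigl[\frac{(2\mu-1)^2}{\nu^2}+t(0)\Bigr]+O(\gamma^3).\label{theta}
\end{equation}
The second relation in (\ref{consS}) reads
$nG_*^2/G_0^2=P\,\nu/m_s'(\delta_*)$, with
\begin{equation}
P=\frac{\Gamma^4(\mu)\Gamma(-\nu)\Gamma^2(1-\gamma)\Gamma^2(1-\theta)
\Gamma(2\mu-1+2\theta)\Gamma(\nu+\theta+\gamma)\Gamma(1-\theta+\gamma)}
{\Gamma(2\mu-1)\Gamma^2(\mu+\gamma)\Gamma^2(\mu+\theta)\Gamma(-\nu-2\theta)
\Gamma(\nu+\theta-\gamma)\Gamma(1-\theta-\gamma)} .
\end{equation}
Through second order,
\begin{align}
\ln P&=2\theta B_1+\frac{2\delta_*}{\nu}+2\theta^2(B_2+\Theta)
-\delta_*^2\Theta-\frac{2\theta\delta_*}{\nu^2},\nonumber\\
\frac{m_s'(\delta_*)}{\nu}&=1+\frac{2\delta_*}{\nu}
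-2\delta_*\Bigl(\theta\Theta+\frac{\gamma}{\nu^2}\Bigr)
-\gamma^2\Bigl(\frac{\mu^2j_s}{\nu^3}-\frac{t'(0)}{\nu}\Bigr).
\end{align}
The explicit rational terms cancel in the ratio, and we arrive at
\begin{equation}
\begin{aligned}
G_*^2&=\frac{G_0^2}{n}\exp\Bigl\{2\theta B_1+2\theta^2B_2
+(3\theta^2-\gamma^2)\Theta+\gamma^2\Omega+O(n^{-3})\Bigr\},\\
\Omega&=\frac{\mu^2}{2}\Bigl(Y-\frac{\Theta}{\nu^2}-\frac{5}{\nu^4}\Bigr)
-\frac{t'(0)}{\nu}.
\end{aligned}\label{G}
\end{equation}

No exponent has to be taken from the literature. Eliminating $k$ and $G_*^2$
between (\ref{k}), (\ref{kg}) and (\ref{G}) gives
\begin{equation}
\gamma=\frac{\gamma_1}{n}+\frac{\gamma_1^2}{n^2}\,\frac{2\mu-1}{\nu}
\Bigl[2B_1+\frac{4\mu-1}{\mu\nu}\Bigr]+O(n^{-3}),\label{gamma}
\end{equation}
with $\gamma_1$ defined in (\ref{G0}). Equations (\ref{theta}), (\ref{G}) and
(\ref{gamma}) determine $G_*^2$ through order $1/n^3$. From (\ref{CJ}), the
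coefficient of $1/n^2$ in $C_J/C_J^{\rm free}$ is
\begin{equation}
C_{J2}=\gamma_1^2\,\frac{2\mu-1}{\nu}\Bigl[3\Theta
-\frac{4(2\mu-1)}{\mu\nu}B_1+\frac{2(2\mu^3-8\mu^2+5\mu-1)}{\mu^2\nu^2}\Bigr].
\label{CJ2}
\end{equation}

In $d=3$ we have $\gamma_1=4/(3\pi^2)$, $B_1=-1$, $B_2=3-2\pi^2/3$ and
$\Theta=\pi^2/3-4$. The Appendix gives
\begin{equation}
\begin{aligned}
Y&=\tfrac83\bigl(\pi^2\beta(2)+24\beta(4)\bigr),\qquad t(0)=72-\tfrac92\pi^2,\\
t'(0)&=\tfrac{9}{16}\pi^4+\tfrac{189}{2}\zeta(3)-9\pi^2\ln2
+\tfrac{27}{2}\pi^2-225 .
\end{aligned}\label{d3}
\end{equation}
These values lead to (\ref{G3}) and (\ref{CJ3}).

The calculation can be compared with earlier work in several places.
\begin{enumerate}
\item Equation (\ref{gamma}) is the known anomalous dimension through
$1/n^2$ for all $d$ \cite{Gracey,VDKS,MS}.

\item In $d=3$, (\ref{theta}) gives
\[
\eta_o=1-\frac{32}{3\pi^2n}+\frac{32(304-27\pi^2)}{27\pi^4n^2},
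\]
the known value \cite{Gracey,VDKS}. This tests the sign and weight of $K_3$.

\item The first correction $2\theta B_1$ in (\ref{G}) agrees with the
amplitudes of \cite{GRS,GS}. The linear term of (\ref{CJ}) is the result of
\cite{Diab}.

\item Expanding (\ref{CJ2}) in $d=4-\epsilon$ gives
\[
C_{J2}=9\epsilon-\frac{123}{8}\epsilon^2
+\Bigl(\frac{9\zeta(3)}{4}-\frac{57}{16}\Bigr)\epsilon^3+O(\epsilon^4).
\]
This coincides with eq.~(4.12) of \cite{PS}, which was obtained from
four-loop graphs of the Yukawa theory.

\item Near $d=4$ the graphs omitted from (\ref{k}) and (\ref{kg}) are
$O(\epsilon^3)$ at any $n$. Therefore
$\ln(nG_*^2/G_0^2)=\ln(n\gamma/\gamma_1)-\frac92\gamma-2\theta+O(\epsilon^2)$.
The two-loop exponents \cite{Fei}, expanded at large $n$, are
\begin{align*}
\gamma&=\frac{\epsilon}{2(n+6)}-\epsilon^2\Bigl(\frac{3}{8n}-\frac{59}{8n^2}
+\frac{315}{4n^3}+\cdots\Bigr),\\
\theta&=\frac{3\epsilon}{2(n+6)}-\epsilon^2\Bigl(\frac{7}{8n}-\frac{51}{8n^2}
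+\cdots\Bigr).
\end{align*}
They make the $1/n^2$ coefficient of this logarithm $18-\frac{75}{2}\epsilon$.
In (\ref{G}) the terms with $B_1$, $B_2$ and $\Omega$ contribute
$36-\frac{69}{2}\epsilon$, $-18+21\epsilon$ and $-24\epsilon$. Their sum is
the same.
\end{enumerate}

\subsection*{Summary and Outlook}

At zero total momentum the shadow cancellation of \cite{P} and the Ward
identity of the current become conditions on one function and one $2\times2$
matrix. The zeros give the dimensions and the slopes give the couplings.
Three types of graph then determine $G_*^2$ through order $1/N^3$, and $C_J$
and both couplings of $\la\psi\bpsi J\ra$ through order $1/N^2$.

The result for $C_J$ is in closed form for every $d$. The result for $G_*^2$
contains two convergent integrals, $Y$ and $t'(0)$, which we have reduced to
known constants in $d=3$ but not for general $d$. We know of no independent
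calculation of the constant $c$ in (\ref{G3}). It would be natural to treat
$C_T$ in the same way, although there the mixing with two-$O$ states has to
be included.

\section*{Appendix}

We use repeatedly the following fact. If an integrand is invariant under
translations, rotations and dilatations, we may fix any two of its points at
unit distance and integrate over the rest, and the value does not depend on
the pair chosen.

\paragraph{The crossed graph.}
At $x_{12}^2=1$,
\begin{equation}
K_2f=16k^2A^2\int d^dx_3\,d^dx_4\,
\frac{\sx_{13}\,f(x_{34})\,\sx_{42}}{x_{13}^{2\mu}x_{24}^{2\mu}x_{14}^2x_{23}^2}.
\end{equation}
For constant $f$ the two integrals factorise. Acting with
$\slashed{\partial}$ shows that
\begin{equation}
A\int d^dy\,\frac{\slashed{y}}{y^{2\mu}((x-y)^2)^{1+a}}
=\frac{\sx}{2(\nu-a)(x^2)^{1+a}} .\label{chain}
\end{equation}
Hence $K_2f/4=h\,\sx_{12}f\sx_{12}$, which gives the values at $\delta=0$.

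The sum of the two vector components is found by setting $z=x_{12}$. We
therefore consider
\begin{equation}
V=A^2\int\frac{\Tr[\sx_{12}\sx_{31}\sx_{12}\sx_{24}]/\Tr{\bf1}}
{(x_{12}^2x_{13}^2x_{24}^2)^{\mu}\,x_{14}^2x_{23}^2\,
\prod_{i<j}(x_{ij}^2)^{a_{ij}}},\qquad \sum_{i<j}a_{ij}=0 .
\end{equation}
It is convergent and analytic near $a_{ij}=0$. With $a_{12}$ as the dependent
variable, $j_v=-\partial\ln V/\partial a_{34}$. Choose
\[
a_{12}=a_{34}=\tau,\quad a_{13}=\epsilon_1,\quad a_{24}=\epsilon_2,\quad
a_{14}=-\tau-\epsilon_1,\quad a_{23}=-\tau-\epsilon_2,
\]
and fix $x_{34}^2=1$. Inserting $x_{12}=x_{13}+x_{34}+x_{42}$ in the first
factor splits the numerator into
\[
\Tr[\sx_{34}\sx_{31}\sx_{12}\sx_{24}]/\Tr{\bf1}
-x_{13}^2\,x_{12}\!\cdot\!x_{24}-x_{24}^2\,x_{31}\!\cdot\!x_{12}.
\]
For $\omega=\epsilon_1-\epsilon_2\ne0$ each term is defined by analytic
continuation in the exponents. In the first two terms the $x_2$ integral is
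(\ref{depp}), with coefficient $\phi(\epsilon_2)$, where
\[
\phi(\epsilon)=\pi^\mu\frac{\Gamma(1-\tau)\Gamma(1-\epsilon)
\Gamma(\nu+\tau+\epsilon)}{\Gamma(\mu+\tau)\Gamma(\mu+\epsilon)
\Gamma(1-\tau-\epsilon)} .
\]
The first term then reduces to
$\int d^dx_1(x_{13}^2)^{-\mu-\omega}(x_{14}^2)^{-\mu+\omega}$, which vanishes.
The second is the same one-loop integral with numerator $x_{31}\cdot x_{34}$.
The third is the second with $\epsilon_1\leftrightarrow\epsilon_2$. Thus
\begin{equation}
V=\frac{A^2\pi^{\mu+1}\Gamma(\mu)\,[\phi(\epsilon_2)-\phi(\epsilon_1)]}
{\sin\pi\omega\;\Gamma(\mu+\omega)\Gamma(\mu-\omega)}
\;\xrightarrow{\;\epsilon_{1,2}\to0\;}\;
\frac{1}{4\nu^2}\Bigl[1-\tau\Bigl(\nu\Theta+\frac2\nu\Bigr)+O(\tau^2)\Bigr].
\end{equation}
By (\ref{chain}), the shifts $a_{14}=a_{23}=-\tau$ alone account for the term
$-2\tau/\nu$. Hence $j_v=\nu\Theta$.

In the scalar sector, at $x_{12}^2=1$,
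\[
\frac{j_s}{4\nu^2}=A^2\int d^dx_3\,d^dx_4\,
\frac{\Tr[\sx_{13}\sx_{42}]\,\ln x_{34}^2}
{\Tr{\bf1}\;x_{13}^{2\mu}x_{24}^{2\mu}x_{14}^2x_{23}^2}.
\]
Write $1/x_{23}^2=\slashed{\partial}_3(\sx_{32}/x_{23}^2)/(2\nu)$ between the
two matrices and integrate by parts. The derivative of the fermion line is a
delta function, and by (\ref{chain}) it contributes $-1/(4\nu^3)$.

The derivative of the logarithm produces
$\sx_{34}\sx_{32}\sx_{42}=x_{34}^2\sx_{42}+x_{24}^2\sx_{34}$. Its first part
factorises and gives $-1/(4\nu^3)$ again. In its second part we use
$2x_{13}\cdot x_{34}=x_{14}^2-x_{13}^2-x_{34}^2$. The outcome is
\begin{gather}
\frac{j_s}{4\nu^2}=-\frac{1}{2\nu^3}+\frac{\nu Y}{8}
-\frac{A^2}{2\nu}\int\frac{d^dx_3\,d^dx_4\,(x_{14}^2-x_{34}^2)}
{x_{13}^{2\mu}x_{24}^{2\nu}x_{14}^2x_{23}^2x_{34}^2},\label{js}\\
Y=\frac{\Gamma^2(\nu)}{\pi^d}\int\frac{d^dx_3\,d^dx_4}
{x_{13}^{2\nu}x_{24}^{2\nu}x_{14}^2x_{23}^2x_{34}^2}.\label{Y}
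\end{gather}
The integral in (\ref{js}) converges. Shift its exponents to
$\mu-\epsilon_1$ and $\nu+\epsilon_2$. It then equals
\[
L(\nu+\epsilon_2,1)\bigl[L(\mu-\epsilon_1,1+\epsilon_2)-L(\mu-\epsilon_1,1)\bigr],
\quad
L(a,b)=\frac{\pi^\mu\Gamma(\mu-a)\Gamma(\mu-b)\Gamma(a+b-\mu)}
{\Gamma(a)\Gamma(b)\Gamma(d-a-b)} .
\]
The limit $\epsilon_{1,2}\to0$ is $(\Theta+\nu^{-2})/(4A^2)$, which proves
(\ref{j}).

The value of $Y$ in $d=3$ is known from three-dimensional QED, see \cite{MT}.
We include a short derivation. Insert a factor $1/|x_{12}|$ to make the
integrand scale invariant. Put $x_4=0$, $|x_2|=1$, $|x_3|=e^\tau$, and let $w$
be the cosine of the angle between $x_2$ and $x_3$. The Legendre expansion
gives
\[
\int\frac{d^3x_1}{x_1^2|x_{12}||x_{13}|}=2\pi e^{-\tau/2}
\int_{|\tau|}^\infty\frac{s\,ds}{\sqrt{2\cosh s-2w}} .
\]
Therefore
\[
Y=8\int_0^\infty s\,ds\int_0^sd\tau\int_{-1}^1
\frac{\cosh(\tau/2)\,dw}{(2\cosh\tau-2w)\sqrt{2\cosh s-2w}} .
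\]
With $\sinh\frac\tau2=\sinh\frac s2\,\sin\varphi$, the two inner integrals
become
\[
\int_0^{\pi/2}d\varphi\,\bigl[\mathrm{artanh}(\cos\varphi)
-\mathrm{artanh}(\tanh\tfrac s2\cos\varphi)\bigr]
=\int_{s/2}^\infty\frac{\gd y}{\sinh y}\,dy,
\]
where $\gd y=\arcsin\tanh y$. So $Y=8\int_{-\infty}^\infty y^2\,\gd y\,dy/\sinh y$.
Moving the contour to ${\rm Im}\,y=\pi/2$ gives
\[
Y=16\int_0^\infty\frac{ds}{\cosh s}\Bigl[\Bigl(s^2-\frac{\pi^2}{4}\Bigr)\chi(s)
+\frac{\pi^2s}{2}\Bigr],\qquad \chi(s)=\ln\coth\frac s2 .
\]
The map $s\mapsto\chi(s)$ preserves $ds/\cosh s$, so $\chi$ and $s$ both
integrate to $2\beta(2)$. Next, integrate
$s(s-\frac{i\pi}{2})(s-i\pi)\chi(s)/\cosh s$ around the strip
$0<{\rm Im}\,s<\pi$. This gives
\[
\int_0^\infty\frac{s^2\chi\,ds}{\cosh s}
=\frac13\int_0^\infty\frac{s(s^2-\pi^2/2)}{\cosh s}\,ds
=4\beta(4)-\frac{\pi^2}{3}\beta(2),
\]
and the value of $Y$ in (\ref{d3}) follows.

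\paragraph{The annihilation graphs.}
Summing over the permutations $\pi$ of $\{0,1,2\}$,
\begin{equation}
K_3f=-n(4k)^3\sum_\pi\int d^dx_0\prod_id^dy_i\;
\frac{S(x_{10})S(x_{02})\,\Tr[f(y_{12})S(y_{20})S(y_{01})]}
{\Tr{\bf1}\,\prod_i(x_i-y_{\pi(i)})^2}.
\end{equation}
Two permutations join $x_0$ to $y_0$, and each gives an integral $P_1$. The
other four each give $P_2$. Since $k=\mu\gamma$ and $n\gamma=\gamma_1$ at
leading order, $t=32\mu^3\gamma_1(P_1+2P_2)$.

In $P_1$ we integrate over $y_0$ by (\ref{depp}) and put $x_0=0$. In $P_2$ we
integrate over $x_0$ and $y_0$ and put $x_1=0$. In scale invariant form,
\begin{align}
P_1&=\frac{A^3}{2\nu}\int\frac{1}{(x_2-y_2)^2}\,
\frac{y_1\cdot y_2}{y_1^2y_2^2\,y_{12}^{2(\nu-\delta)}}\,
\frac{1}{(x_1-y_1)^2}\,
\frac{x_1\cdot x_2}{x_1^{2\mu}x_2^{2\mu}x_{12}^{2(\nu+\delta)}},\nonumber\\
P_2&=\frac{A^2}{4\nu^2}\int\frac{1}{(x_2-y_2)^2}\,
\frac{y_1\cdot y_2}{y_1^2y_2^2\,y_{12}^{2(\nu-\delta)}}\,
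\frac{y_1\cdot(y_1-x_2)}{y_1^2(y_1-x_2)^2}\,
\frac{1}{x_2^{2(2\nu+\delta)}} .\label{rings}
\end{align}
Both are closed rings of kernels around the origin, and we diagonalise them
on $|x|^\lambda Y_\ell$ as in the Gegenbauer technique \cite{CKT}. A ring
equals $2A\,{\rm Sp}$ of the product of its eigenvalues, where
\[
{\rm Sp}=\sum_{\ell\ge0}d_\ell\int\frac{dX}{2\pi i},\qquad
d_\ell=\frac{(\ell+\nu)\Gamma(\ell+2\nu)}{\nu\,\ell!\,\Gamma(2\nu)} .
\]
A convolution acts by (\ref{riesz}) and sends $(X,Z)$ to $(X-s,Z+s)$.
Multiplication by $(x^2)^{-s}$ sends $(X,Z)$ to $(X+s,Z-s)$. Multiplication
by a component of $x/x^2$ gives $(X+1,Z)$ if it raises $\ell$ and $(X,Z-1)$
if it lowers $\ell$. For a contracted pair of such factors, the two
intermediate harmonics have weights $w_\pm=\frac12(1\pm\frac{\nu}{\ell+\nu})$.

Let $(X,Z)$ label the function of $y_2$ that enters the second factor in
(\ref{rings}). Put
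\[
a=\tfrac12(1+\delta),\quad b=\tfrac12(1-\delta),\quad X=u+a,\quad Z=v+b,
\quad u+v=\ell+\nu,
\]
\[
R(\delta)=\frac{w_+}{(u+a)(v+a)}+\frac{w_-}{(u-a)(v-a)}
=\frac{uv+a(a-\nu)}{(u^2-a^2)(v^2-a^2)} .
\]
Apart from a factor $\pi^\mu$ each, the four factors of $P_1$ give
\begin{gather*}
\frac{\Gamma(\nu)\Gamma(X)\Gamma(Z-\nu)}{\Gamma(X+\nu)\Gamma(Z)},\qquad
\frac{\Gamma(1+\delta)\Gamma(X-\delta)\Gamma(Z)}
{\Gamma(\nu-\delta)\Gamma(X)\Gamma(Z+\delta)}R(\delta),\\
\frac{\Gamma(\nu)\Gamma(X-\delta-\nu)\Gamma(Z+\delta)}
{\Gamma(X-\delta)\Gamma(Z+\delta+\nu)},\qquad
\frac{\Gamma(1-\delta)\Gamma(X)\Gamma(Z+\delta)}
{\Gamma(\nu+\delta)\Gamma(X-\delta)\Gamma(Z)}R(-\delta).
\end{gather*}
The third factor of $P_2$ is
$\frac{1}{2y_1^2}\,y_1\cdot\partial_{y_1}\ln(y_1-x_2)^2$. Integration by parts
and (\ref{riesz}) at $s\to\mu$ give its eigenvalue,
\[
\tfrac12\pi^\mu\Gamma(\mu)\,(v-u+\nu-2b)\,
\frac{\Gamma(X-\delta-\nu)\Gamma(Z+\delta-1)}
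{\Gamma(X-\delta+1)\Gamma(Z+\delta+\nu)} .
\]
Multiplying these out,
\begin{align}
t(\delta)&=\frac{2\mu^3\gamma_1\Gamma^4(\mu)}{\nu}
\Bigl[\cT(\delta)+\frac{\cU(\delta)}{\nu}\Bigr],\label{t}\\
\cT&=C(\delta)C(-\delta)\,{\rm Sp}\bigl[E_{\nu+\delta/2}\,E_{-\delta/2}\,
R(\delta)R(-\delta)\bigr],\nonumber\\
\cU&=C(\delta)\,{\rm Sp}\Bigl[E_{\nu+\delta/2}\,R(\delta)\,
\frac{v-u+\nu-2b}{(u+b)(v-b)}\Bigr],\nonumber
\end{align}
where
\[
C(\delta)=\frac{\Gamma(1+\delta)\Gamma(\nu)}{\Gamma(\nu-\delta)},\qquad
E_s=\frac{\Gamma(u+\frac12-s)\Gamma(v+\frac12-s)}
{\Gamma(u+\frac12+s)\Gamma(v+\frac12+s)} .
\]
The contours are ${\rm Re}\,u={\rm Re}\,v$. For small $\delta$ and
$0<\nu<1$ they lie in the convergence strips of all the Mellin transforms
used, and the terms of both sums fall off like $\ell^{-2\nu-2-2\delta}$. As
$d=4-\epsilon\to4$ the $\ell=0$ contour is pinched. This gives
$t\simeq48\epsilon/(\epsilon-2\delta)$, the behaviour used in check 5 above.

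\paragraph{The sums in $d=3$.}
Here $t=\frac98(\cT+2\cU)$, $d_\ell=2(u+v)$ and $E_{1/2}=1/(uv)$. Define
\begin{gather*}
p(u)=\frac{1}{u^2-\frac14},\qquad
\Lambda(u)=\Psi(u+\tfrac12)-\tfrac12\Psi(u)-\tfrac12\Psi(u+1),\\
\xi(u)=\Psi(u)+\Psi(u+1)-\Psi(1)-\Psi(\tfrac12).
\end{gather*}
To first order in $\delta$ the $\ell=0$ integrands of $\cT$ and $\cU$, with
$v=\frac12-u$, are
\[
\frac{1+\delta(\Lambda(u)+\Lambda(v))}{uv(u+\frac12)^2(v+\frac12)^2},\qquad
\frac{2-\delta\bigl(\xi(u)+\xi(v)+(v+\frac12)^{-1}\bigr)}
{uv(u+\frac12)^2(v+\frac12)} .
\]
We close each contour on the side where the $\Psi$ functions are regular, so
that only two poles contribute.

For $\ell\ge1$ let $[f,g]=\sum_{\ell\ge1}\int\frac{du}{2\pi i}f(u)g(v)$, which
is symmetric in $f$ and $g$. Write $\Sigma g=\sum_{u=1}^\infty g(u)$. If $g$ is
regular for ${\rm Re}\,v>\frac12$ and decays there, the residues at
$u=\pm\frac12$ give
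\begin{gather*}
[p,g]=g(1),\qquad [up,g]=\Sigma g-\tfrac12g(1),\qquad [up^2,g]=-\tfrac12g'(1),\\
[p^2,g]=g'(1)-2g(1)-2\Sigma g',\qquad
[u^2p^2,g]=\tfrac14g'(1)+\tfrac12g(1)-\tfrac12\Sigma g'.
\end{gather*}
By the symmetry $u\leftrightarrow v$, the last factor of $\cU$ times $u+v$ may
be replaced by $2((\nu-b)u-bv)/(u^2-b^2)$. Expanding in $\delta$, the parts
with $\ell\ge1$ are
\begin{align*}
\cT(0)&=4[up^2,u^2p^2],\qquad
\cT'(0)=4[up^2,u^2p^2\Lambda]+4[u^2p^2,up^2\Lambda],\\
\cU(0)&=-2[up,p^2],\\
\cU'(0)&=2[up,p^2]+2[p,up^2]-\tfrac12[p,p^2/u]-[up^2,p^2]
+[up,p^2\xi]+[p^2,up\,\xi].
\end{align*}
With $(up)'=-\frac12p^2-p$, the sums that occur are
\begin{gather*}
\Sigma p^2=\pi^2-8,\qquad \Sigma p\xi=4+4\ln2,\qquad
\Sigma up\,\xi'=7\zeta(3)-4,\\
\Sigma p^2\xi=28\zeta(3)-2\pi^2\ln2+2\pi^2-24-16\ln2,\qquad
\Sigma(up^2\Lambda)'=12+16\ln2-\tfrac14\pi^4 .
\end{gather*}
They follow from partial fractions and summation by parts. One needs
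$\Lambda(u+1)-\Lambda(u)=-1/(2u(u+1)(2u+1))$ and the Euler sums
\[
\sum_{i\ge j\ge1}\frac{1}{j(2i+1)^2}=\frac{7\zeta(3)-\pi^2\ln2}{4},\qquad
\sum_{i\ge j\ge1}\frac{1}{(2j-1)i^2}=\frac{7\zeta(3)}{4}.
\]
Collecting the terms gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\ell=0&\ell\ge1\\ \hline
\cT(0)&\frac{112}{27}&\frac{320}{27}\\
\cT'(0)&\frac{1280}{27}\ln2+\frac{16}{27}\pi^2-\frac{304}{9}
&\frac12\pi^4-\frac{1280}{27}\ln2-\frac{16}{27}\pi^2-\frac{56}{9}\\
\cU(0)&\frac{56}{9}&\frac{160}{9}-2\pi^2\\
\cU'(0)&\frac{320}{9}\ln2-\frac49\pi^2-\frac{568}{27}
&42\zeta(3)-4\pi^2\ln2+\frac{58}{9}\pi^2-\frac{320}{9}\ln2-\frac{1592}{27}
\end{array}
\]
The totals are
\begin{align*}
\cT&=16+(\tfrac12\pi^4-40)\,\delta+O(\delta^2),\\
\cU&=24-2\pi^2+\bigl(42\zeta(3)-4\pi^2\ln2+6\pi^2-80\bigr)\delta+O(\delta^2),
\end{align*}
which give $t(0)$ and $t'(0)$ in (\ref{d3}).

\end{document}
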